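\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\MA}{MA}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bp}{\mathbf{p}}
\title[Backward uniqueness for the CMAF]{Backward uniqueness fails for the pluripotential complex Monge-Amp\`ere flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the autonomous flow $dt\wedge(dd^cu)^n=e^{\partial_tu}dt\wedge d\mu$ is not backward unique in any dimension $n\geq2$. On the unit ball, for an explicit measure with a Lipschitz subsolution and real analytic boundary data, uncountably many distinct solutions coincide from time $1$ on. On a compact K\"ahler manifold, a solution can acquire a symmetry in finite time. In contrast, we prove backward uniqueness in dimension one for compactly supported measures with a H\"older subsolution, and for ordered solutions on compact K\"ahler manifolds with an arbitrary measure.
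\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the parabolic pluripotential theory of Guedj, Lu and Zeriahi \cite{GLZ20,GLZ21}, which Kang \cite{Ka25a,Ka25b,Ka26} extended to general measures. In this theory the present state of a flow determines its future. For smooth flows it also determines the past. We show that this second property is lost for general measures, already for the simplest autonomous equation.

Let $\Omega\Subset\mathbb C^n$ be a strictly pseudoconvex domain, $\Omega_T=(0,T)\times\Omega$ and $u_t=u(t,\cdot)$. As in \cite{GLZ21}, $\mathcal P(\Omega_T)$ consists of the functions which are plurisubharmonic (psh) in $z$ and locally Lipschitz in $t$, uniformly in $z$. Such a function is \emph{locally uniformly semi-concave} if on each compact time interval $u-Ct^2$ is concave in $t$, with $C$ independent of $z$. Given a positive measure $\mu$ and $h\in C(\partial\Omega)$, a \emph{solution} is a function $u\in\mathcal P(\Omega_T)\cap L^\infty(\Omega_T)$ with
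\begin{equation}\label{flow}
dt\wedge(dd^cu)^n=e^{\partial_tu}dt\wedge d\mu\ \text{ in }\Omega_T,\qquad u=h\ \text{ on }(0,T)\times\partial\Omega .
\end{equation}
A \emph{subsolution for $\mu$} is a bounded psh function $\phi$ with zero boundary values and $(dd^c\phi)^n\geq\mu$. On a compact K\"ahler manifold $(X,\omega)$ the corresponding equation, for bounded $\omega$-psh potentials, is
\begin{equation}\label{cflow}
dt\wedge(\omega+dd^c\varphi)^n=e^{\partial_t\varphi}dt\wedge d\mu .
\end{equation}
The forward problem is well posed.

\begin{theorem}[{\cite{Ka25a}, \cite[Corollary 1.4]{Ka25b}}]\label{kang}
Assume that $\mu$ has a subsolution. For every bounded psh function $u_0$ with boundary values $h$, there is exactly one locally uniformly semi-concave solution of \eqref{flow} such that $u_t\to u_0$ in $L^1(\mu)$ as $t\to0$.
\end{theorem}

The same holds for \eqref{cflow} if $\mu$ is dominated by a multiple of the Monge-Amp\`ere measure of a H\"older continuous potential \cite{Ka26}. Our main result is that the semigroup given by Theorem \ref{kang} need not be injective.

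\begin{theorem}\label{main}
Let $n\geq2$, let $\Omega=\mathbb B$ be the unit ball of $\mathbb C^n$, and let $h=|z_1|^2$. There are a compactly supported measure $\mu$ with a Lipschitz subsolution, and solutions $u^\varepsilon$, $0\leq\varepsilon\leq1$, of \eqref{flow} with $T=\infty$, such that
\begin{enumerate}
\item[(a)] each $u^\varepsilon$ is uniformly Lipschitz in $t\in[0,\infty)$ and locally uniformly semi-concave in $(0,\infty)$,
\item[(b)] the initial values $u^\varepsilon_0$ are pairwise distinct,
\item[(c)] $u^\varepsilon_t=u^0_t$ in $\mathbb B$ for all $t\geq1$ and all $\varepsilon$.
\end{enumerate}
\end{theorem}

The measure is an explicit countable sum of invariant measures on orbits of $U(1)\times U(n-1)$. By (a), the density of $(dd^cu^\varepsilon_t)^n$ with respect to $\mu$ stays between two positive constants. So the solutions do not merge because of a collapse of volume, or through an instantaneous projection of the initial data. The boundary is not responsible either.

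\begin{theorem}\label{compact}
Let $Y$ be a compact K\"ahler manifold, possibly a point. Let $X=\mathbb P^1\times\mathbb P^1\times Y$, and let $\iota$ be the involution $z_2\mapsto1/z_2$ of the second factor. There are an $\iota$-invariant K\"ahler form $\omega$, an $\iota$-invariant measure $\mu$, and a solution $\varphi$ of \eqref{cflow} on $(0,\infty)\times X$, such that
\begin{enumerate}
\item[(a)] $\varphi$ is uniformly Lipschitz in $t\in[0,\infty)$ and locally uniformly semi-concave in $(0,\infty)$,
\item[(b)] $\varphi_0$ is Lipschitz on $X$ and $\mu\leq C(\omega+dd^c\varphi_0)^n$,
\item[(c)] $\iota^*\varphi_t\neq\varphi_t$ for small $t$, but $\iota^*\varphi_t=\varphi_t$ for all large $t$.
\end{enumerate}
\end{theorem}

The next two theorems delimit the phenomenon. The first shows that the condition $n\geq2$ in Theorem \ref{main} is necessary.

\begin{theorem}\label{dim1}
Let $n=1$, and let $\mu$ have compact support and a H\"older continuous subsolution. If two solutions of \eqref{flow} coincide at a time $t_1\in(0,T)$, then they coincide on $(0,t_1]\times\Omega$.
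\end{theorem}

The second is a strict and quantitative form of the comparison principle. It needs no assumption on the measure.

\begin{theorem}\label{ordered}
Let $\varphi\leq\psi$ be bounded solutions of \eqref{cflow} on a compact K\"ahler manifold. If $\psi-Ct^2/2$ is concave in $t$ on an open interval $I$, then
\[
t\longmapsto e^{Ct}\int_X(\psi_t-\varphi_t)\,d\mu
\]
is nondecreasing on $I$. In particular, if $\psi$ is locally uniformly semi-concave and $\varphi_{t_1}=\psi_{t_1}$, then $\varphi_t=\psi_t$ for all $0<t\leq t_1$.
\end{theorem}

\begin{remark}
The measures in Theorems \ref{main} and \ref{compact} are singular, and our method relies on this. We do not know whether backward uniqueness holds for all $L^p$ densities when $n\geq2$, or for the K\"ahler-Ricci flow on all log terminal varieties. Theorem \ref{kang} is not used in the proofs: the solutions are constructed directly.
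\end{remark}

Let us describe the mechanism. With the above symmetry, the flow becomes a chain of ordinary differential equations, in which neighbors interact only when their cells in the space of slopes touch. One cell grows and absorbs infinitely many pairs of tiny cells, one after the other. Before its absorption, a difference stored in the $j$-th pair decays by a factor no worse than $\exp(-C2^{14j})$. During the absorption it decays by a factor $\exp(-c2^{15j})$. Each pair therefore keeps enough amplitude to cancel what the previous ones have left.

We end with some background. Equation \eqref{cflow} is the scalar form of the K\"ahler-Ricci flow studied by Cao \cite{Cao85}. The program of Song and Tian \cite{ST17} motivated the viscosity theory \cite{EGZ15} and the pluripotential theory of its weak solutions. For smooth nondegenerate solutions, backward uniqueness follows from the linear theory of Lions and Malgrange \cite{LM60} and Agmon and Nirenberg \cite{AN67}. Kotschwar \cite{Ko10} proved it for complete Ricci flows of bounded curvature and deduced that such flows cannot gain isometries. Theorem \ref{compact} shows that weak Monge-Amp\`ere flows behave differently.

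For linear equations with coefficients that are rough in time, counterexamples go back to Pli\'s \cite{Pl63} and Miller \cite{Mi74}; see \cite{DP05} for the sharp modulus of continuity. The idea of passing a solution along infinitely many modes in finite time is theirs. In those examples the oscillation of the coefficients is prescribed, whereas here the equation is autonomous and must generate the switching itself. Unique continuation for the elliptic real Monge-Amp\`ere equation is studied in \cite{Lu26}. We are not aware of earlier work on backward uniqueness for pluripotential flows.

\medskip
\textbf{Organization.} Section 2 constructs symmetric flows as limits of ordinary differential equations. Section 3 contains the key estimate, Proposition \ref{key}, and the proofs of Theorems \ref{main} and \ref{compact}. Theorems \ref{dim1} and \ref{ordered} are proved in Section 4.

\section{Semi-discrete Monge-Amp\`ere Flows}
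We use two classes of symmetric potentials. Both are described by convex functions $U$ of $\bx=(x,s)\in D\subset\mathbb R^2$, with slopes $\bp=(p,q)$ in a convex set $S$ carrying a measure $\lambda$.

\smallskip
\noindent\textbf{(B)} For $z=(z_1,z')\in\mathbb B$, put $\Log z=(\log|z_1|,\log|z'|)$. Let
\begin{gather*}
\beta(x)=\tfrac12\log(1-e^{2x}),\qquad D=\{x<0,\ s<\beta(x)\},\qquad S=[0,\infty)^2,\\
d\lambda=(n-1)q^{n-2}dp\,dq,\qquad H(p,q)=\sup_{x<0}\big(px+q\beta(x)-e^{2x}\big).
\end{gather*}
If $U$ is bounded, then $U\circ\Log$ extends to a bounded psh function on $\mathbb B$.

\smallskip
\noindent\textbf{(C)} On $\mathbb P^1\times\mathbb P^1$, so that $n=2$, put $\Log z=(\log|z_1|,\log|z_2|)$. Let $D=\mathbb R^2$ and $S=[-1,1]^2$, let $\lambda$ be Lebesgue measure, and set $H\equiv-\infty$. Put
\[
U_\omega=\log(e^x+e^{-x})+\log(e^s+e^{-s}),\qquad \omega=dd^c(U_\omega\circ\Log).
\]
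If $U-U_\omega$ is bounded, then $(U-U_\omega)\circ\Log$ extends to a bounded $\omega$-psh function.

\smallskip
In both cases the Monge-Amp\`ere measure of the potential does not charge the analytic set where $\Log$ is undefined. It is invariant under $U(1)\times U(n-1)$, and its image under $\Log$ is $c_n\MA(U)$, where $\MA(U)(E)=\lambda(\partial U(E))$ and $c_n>0$ is a constant. This is a direct computation for smooth $U$, and follows by approximation in general \cite{BT82}. For a finite measure $\nu$ with compact support in $D$, let $\hat\nu$ be the invariant measure with $\Log_*\hat\nu=c_n\nu$. To solve the flow for $\mu=\hat\nu$, it suffices to solve
\begin{equation}\label{real}
dt\otimes\MA(U_t)=e^{\partial_tU}dt\otimes\nu .
\end{equation}

We first take $\nu=\sum m_k\delta_{\bx_k}$ with finitely many \emph{sites} $\bx_k\in D$, and use the classical description by cells (see \cite{OP88,KMT19}). For a vector $y$ of \emph{heights}, set $L_k(\bp)=\langle\bp,\bx_k\rangle-y_k$ and
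\begin{gather*}
U_y^*=\max\big(H,\max_kL_k\big),\qquad U_y(\bx)=\sup_{\bp\in S}\big(\langle\bp,\bx\rangle-U_y^*(\bp)\big),\\
C_k(y)=\{\bp\in S: L_k(\bp)=U_y^*(\bp)\},\qquad V_k(y)=\lambda(C_k(y)).
\end{gather*}
The cells $C_k$ are bounded and convex. In case (B), $\nabla H\in\partial D$ almost everywhere. It follows in both cases that $V_k$ is continuous and $\MA(U_y)=\sum V_k\delta_{\bx_k}$. Moreover $U_y(\bx_k)=y_k$ when $V_k>0$. The function $U_y$ is concave and nondecreasing in $y$, and $U_{y+c}\leq U_y+c$ for constants $c\geq0$. Equation \eqref{real} becomes
\begin{equation}\label{ode}
\dot y_k=\log\big(V_k(y)/m_k\big).
\end{equation}

\begin{lemma}\label{discrete}
Suppose that $e^{-B^-}m_k\leq V_k(y^0)\leq e^{B^+}m_k$ for all $k$, with $0\leq B^\pm\leq B$. The vector field in \eqref{ode} is locally Lipschitz where all $V_k>0$, and the solution with $y(0)=y^0$ exists for all $t\geq0$. Furthermore:
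\begin{enumerate}
\item[(i)] $-B^-\leq\dot y_k\leq B^+$;
\item[(ii)] for any two solutions, $\max_k|y_k-\tilde y_k|$ is nonincreasing in $t$;
\item[(iii)] $U=U_{y(t)}$ satisfies $|\partial_tU|\leq B$ and $\partial_t^2U\leq2(2B+n)/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\{(y,\bp):\bp\in C_k(y)\}$ is convex. In case (B), $V_k$ is a constant times the volume of the convex body
\[
\{(p,v)\in\mathbb R\times[0,\infty)^{n-1}:(p,v_1+\dots+v_{n-1})\in C_k\}.
\]
By the Brunn-Minkowski inequality, in both cases $V_k^{1/n}$ is concave on the open convex set where all the volumes are positive. Hence it is locally Lipschitz there.

Call a $C^1$ curve a subsolution of \eqref{ode} if $V_k\geq m_ke^{\dot y_k}$ for all $k$, and a supersolution if the reverse inequalities hold. Observe that
\[
y_k-\tilde y_k=\max_l(y_l-\tilde y_l)\geq0\quad\Longrightarrow\quad C_k(y)\subset C_k(\tilde y).
\]
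Thus $\max_k(y_k-\tilde y_k)_+$ is nonincreasing when $y$ is a subsolution and $\tilde y$ a supersolution. This gives (ii). The same inclusion shows that $y^0-B^-t$ is a subsolution and $y^0+B^+t$ a supersolution. Comparing $y$ with these curves, and then with its time translates, gives (i). The volumes therefore stay bounded below, and the solution is global.

For (iii), let $0<\epsilon\leq1/2$, $y^\pm(t)=y((1\pm\epsilon)t)$, $w^\pm(t)=\dot y((1\pm\epsilon)t)$ and $\bar y=\frac{1-\epsilon}2y^++\frac{1+\epsilon}2y^-$. Then $\dot{\bar y}=\frac{1-\epsilon^2}2(w^++w^-)$. The concavity of $V_k^{1/n}$ and the arithmetic-geometric mean inequality give
\[
\log\frac{V_k(\bar y)}{m_k}\geq\frac{w_k^++w_k^-}2+\frac n2\log(1-\epsilon^2)\geq\dot{\bar y}_k-(B+n)\epsilon^2 .
\]
So $\bar y-(B+n)\epsilon^2t$ is a subsolution starting from $y^0$, and it lies below $y$. By (i),
\[
\tfrac12(y^++y^-)=\bar y+\tfrac\epsilon2(y^+-y^-)\leq y+(2B+n)\epsilon^2t .
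\]
This inequality and the Lipschitz bound pass to $U_y$, by the properties listed before \eqref{ode}.
\end{proof}

\begin{lemma}\label{limit}
Let $\nu$ be a finite measure with compact support in $D$. Let $\nu^N=(f_N)_*(\mathbf 1_{E_N}\nu)$ be finitely supported, where $f_N\to\mathrm{id}$ uniformly and $\mathbf 1_{E_N}\to1$ $\nu$-a.e. Let $U^N$ be the flows given by Lemma \ref{discrete} for $\nu^N$, with $B$ independent of $N$ and with $U^N_0$ locally uniformly bounded. Then a subsequence converges locally uniformly on $[0,\infty)\times D$ to a solution $U$ of \eqref{real} which satisfies Lemma \ref{discrete}(iii).
\end{lemma}
\begin{proof}
Convexity and the Lipschitz bound in $t$ give a convergent subsequence, and then $\MA(U^N_t)\to\MA(U_t)$ weakly. For fixed $\bx$, the functions $t\mapsto U^N(t,f_N(\bx))$ are locally semi-concave, uniformly in $N$, and converge locally uniformly to $U(\cdot,\bx)$. Their derivatives therefore converge to $\partial_tU(t,\bx)$ for all but countably many $t$. By dominated convergence, $e^{\partial_tU^N}dt\otimes\nu^N\to e^{\partial_tU}dt\otimes\nu$ weakly.
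\end{proof}

\section{Failure of Backward Uniqueness}
Both examples reduce to the same one-dimensional system, which we study first.

\subsection{A chain of cells}
Fix integers $\kappa\geq1$ and $4\leq j_0\leq N$, and numbers $\xi_*\in\mathbb R$ and $m_0>0$. Put $r_j=2^{-7j}$. The chain has the ordered index set
\[
0<j_0^-<j_0^+<\dots<N^-<N^+,
\]
in which $k\pm1$ denote the neighbors of $k$. We call $(j^-,j^+)$ the $j$-th \emph{pair}. The positions and masses are
\begin{equation}\label{sites}
\xi_0=\xi_*-2^{1-j_0},\quad \xi_{j^-}=\xi_*-2^{-j},\quad \xi_{j^+}=\xi_{j^-}+r_j,\quad m_{j^\pm}=r_j^{2\kappa+1}.
\end{equation}
Let $J$ be a compact interval, let $\gamma_t$ be a continuous family of convex functions on $J$, and let $W(p,d)$ be a continuous function on $J\times\mathbb R$. For a vector $y$, define
\begin{gather}
D_k(p)=\xi_kp-y_k-\gamma_t(p),\qquad g_k=\max_JD_k,\qquad I_k=\{p\in J:D_k=\max_lD_l\},\notag\\
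V_k=\int_{I_k}W(p,D_k(p))\,dp.\label{chainvol}
\end{gather}
We call $g_k$ the \emph{gap} at $k$. It is affine in $y$. If all $V_k>0$, then all $g_k>0$, and the $I_k$ are consecutive intervals. The common endpoint of $I_k$ and $I_{k+1}$, and the \emph{depth} there, are
\[
\pi_k=\frac{y_{k+1}-y_k}{\xi_{k+1}-\xi_k},\qquad d_k=D_k(\pi_k)=D_{k+1}(\pi_k).
\]
Note that $d_k$ is a concave function of $y$.

We make the following assumptions on $[0,T]$, with a constant $A\geq\max(1,T)$.
\begin{enumerate}
\item[(A1)] $W=0$ for $d\leq0$. For $d>0$, $W$ is $C^1$ in $d$ and $A^{-1}d^{\kappa-1}\leq\partial_dW\leq Ad^{\kappa-1}$.
\item[(A2)] $J\subset[-A,A]$. At each time, each $D_k$ has a maximum point $p_k$ at distance at least $1/A$ from $\partial J$, with $A^{-1}\leq(p_{k+1}-p_k)/(\xi_{k+1}-\xi_k)\leq A$ and
\[
A^{-1}(p-p_k)^2-r_N^3\leq g_k-D_k(p)\leq A(p-p_k)^2+r_N^3\quad\text{on }J.
\]
\item[(A3)] $y$ and $\tilde y$ are $C^1$ solutions of $\dot y_k=\log(V_k/m_k)$, with the same $\gamma_t$. Both satisfy $A^{-1}m_k\leq V_k\leq Am_k$, and their gaps are at most $1$ and $A$-Lipschitz in $t$.
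\item[(A4)] Let $G_j(t)$ be the largest of the four gaps of $y$ and $\tilde y$ in the $j$-th pair. Then $G_j(0)\leq r_j^2$ and $\max_{[0,T]}G_j\geq1/A$.
\end{enumerate}
Conditions (A1) and (A2) do not depend on $y$. In this subsection the positive constants $c,C,M,\epsilon$ depend only on $A$ and $\kappa$, and so does the meaning of ``$j$ large''.

\begin{lemma}\label{depth}
There is $M\geq4$ such that the following holds for each of the two solutions, at each time.
\begin{enumerate}
\item[(i)] $d_k\geq-C$ for all $k$, and $d_{j^-}\geq-Cr_j^2$ for all $j$.
\item[(ii)] If one of the gaps in the $j$-th pair equals $g\geq Mr_j^2$, then the depths at both endpoints of $I_{j^-}$ are at least $c\,r_j^2(\sqrt g/r_j)^{1/(\kappa+1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The first bound follows from (A2) and $g_k>0$. For the second, suppose that $d_{j^-}\leq0$. The concave function $D_{j^-}$ is positive somewhere to the left of $\pi_{j^-}$, so $p_{j^-}<\pi_{j^-}$. Likewise $\pi_{j^-}<p_{j^+}$. Hence $|\pi_{j^-}-p_{j^-}|\leq Ar_j$, and (A2) gives the bound.

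(ii) Let $k\in\{j^-,j^+\}$ have gap $g$, let $\pi$ be the left endpoint of $I_{j^-}$, and put $\delta=1/(4A)$. By (A2), $D_k\geq g/2$ on the interval $[p_k+\delta\sqrt g,\ p_k+2\delta\sqrt g]\subset J$. If $\pi\leq p_k+\delta\sqrt g$, this interval is covered by the $I_l$ with $l\geq j^-$. Then
\[
cg^{\kappa+1/2}\leq\sum_{l\geq j^-}V_l\leq Cr_j^{2\kappa+1},
\]
which is false when $M$ is large. So $\pi>p_k+\delta\sqrt g$.

By (A2) and concavity, for $M$ large the slope of $D_k$ is at most $-c\sqrt g$ to the right of $\pi$. The slopes of $D_{j^-}$ and $D_{j^+}$ differ by $r_j\leq\sqrt{g/M}$, so after increasing $M$ such a bound holds for both. Therefore $D_{j^-}(\pi)\geq d_{j^-}$, and
\[
A^{-1}r_j^{2\kappa+1}\leq V_{j^+}\leq C\int_0^\infty(d_{j^-}-c\sqrt g\,x)_+^\kappa\,dx\leq C(d_{j^-})_+^{\kappa+1}/\sqrt g .
\]
This is the claim.
\end{proof}

The next estimate is the core of the paper. It says that if two solutions agree at the final time, except at the last index, then their initial difference is concentrated near the beginning of the chain, uniformly in $N$.

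\begin{proposition}\label{key}
Assume (A1)--(A4), and that $y_k(T)=\tilde y_k(T)$ for all $k\neq N^+$. Then each $|y_k-\tilde y_k|$ is nonincreasing on $[0,T]$. Moreover, there is $j_1>j_0$, depending only on $A$, $\kappa$ and $j_0$, such that
\[
|y_{j^\pm}(0)-\tilde y_{j^\pm}(0)|\leq\exp(-2^{14j})\qquad\text{for }j_1\leq j\leq N.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the signs alternate.} Let $z=y-\tilde y$, and let $\langle\cdot\rangle$ denote the average over the segment from $\tilde y(t)$ to $y(t)$. Along this segment the $\pi_k$ stay ordered and the gaps stay positive. Differentiating \eqref{chainvol} along it gives
\[
\mathfrak m_k\dot z_k=-b_kz_k+a_k(z_{k+1}-z_k)+a_{k-1}(z_{k-1}-z_k),
\]
where
\[
a_k=\frac{\langle W(\pi_k,d_k)\rangle}{\xi_{k+1}-\xi_k}\geq0,\qquad b_k=\Big\langle\int_{I_k}\partial_dW(p,D_k)\,dp\Big\rangle\geq0 .
\]
Here $\mathfrak m_k\in[m_k/A,Am_k]$ is the logarithmic mean of $V_k(y)$ and $V_k(\tilde y)$, and missing neighbors are omitted. As is usual for tridiagonal systems (compare \cite{Sm84}), put $Z_k=\pm z_k$ with alternating signs. We choose the signs so that $Z_{N^+}(T)\geq0$. Then
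\begin{equation}\label{Z}
-\mathfrak m_k\dot Z_k=b_kZ_k+a_k(Z_k+Z_{k+1})+a_{k-1}(Z_{k-1}+Z_k).
\end{equation}
All coefficients are nonnegative and $Z(T)\geq0$. Solving backward, we see that every $Z_k$ is nonnegative and nonincreasing. Also $Z_k\leq1$, since the gaps lie in $(0,1]$.

From now on $j\geq j_0$ is large, $i=j+1\leq N$, and $r=r_i$.

\emph{Step 2: the pairs are absorbed in order.} By (A2),
\[
\{D_k>0\}\subset\{(p-p_k)^2<A(g_k+r_N^3)\},\qquad p_{i^-}-p_{j^+}\geq2^{-j-2}/A .
\]
So there is $\epsilon>0$ with the following property. If $G_j,G_i\leq\epsilon4^{-j}$, then $\{D_{j^+}>0\}$ and $\{D_{i^-}>0\}$ are disjoint at every point of the segment. In that case $d_{j^+}\leq0$ on the segment, and $a_{j^+}=0$.

Let $t_j$ be the first time at which $G_j=\epsilon4^{-j}$. It exists by (A4). We claim that
\begin{equation}\label{order}
G_i<Mr^2\quad\text{and}\quad a_{j^+}=0\qquad\text{on }[0,t_j].
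\end{equation}
Indeed, if $G_i=Mr^2$ at some time in $[0,t_j]$, then $d_{j^+}\leq0$ there for both solutions. This contradicts Lemma \ref{depth}(ii) for the $i$-th pair. Hence the first assertion holds, and the second follows from it.

\emph{Step 3: fast decay during absorption.} On $[t_j-\epsilon4^{-j}/(2A),t_j]\subset[0,T]$ we have $G_j\geq\epsilon4^{-j}/2$. By Lemma \ref{depth}, at each such time $d_{j^-}\geq c\,r_j^22^{6j/(\kappa+1)}$ at one end of the segment, and $d_{j^-}\geq-Cr_j^2$ at the other. By concavity, the first bound holds on half of the segment with a smaller $c$. Since $6\kappa/(\kappa+1)\geq3$,
\[
a_{j^-}/\mathfrak m_{j^+}\geq c\,r_j^{-2}2^{3j}=c\,2^{17j}.
\]
Equation \eqref{Z} for $k=j^+$ now gives $Z_{j^+}(t_j)\leq\exp(-c2^{15j})$. Integrating the same equation over $[t_j,T]$, and using \eqref{order}, we get
\begin{equation}\label{flux}
\int_0^Ta_{j^+}(Z_{j^+}+Z_{i^-})\,dt\leq\Theta:=A\exp(-c2^{15j}).
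\end{equation}

\emph{Step 4: the next pair is small when it joins the chain.} Let $\sigma$ be the first time at which $G_i=2Mr^2$, and put $\tau=Mr^2/(2A)$. Then $2\tau\leq\sigma\leq t_i$, and $G_i\geq Mr^2$ on $[\sigma-2\tau,\sigma]$. On this time interval, Lemma \ref{depth} shows that $d_{j^+}$ and $d_{i^-}$ are at least $cr^2$ at one end of the segment, and at least $-C$ at the other. By concavity they are at least $cr^2/2$ on a fraction $c'r^2$ of the segment. Hence
\[
a_{j^+},\ a_{i^-}\geq c\,r^{2\kappa+2}\qquad\text{on }[\sigma-2\tau,\sigma].
\]
Restrict \eqref{flux} to $[\sigma-2\tau,\sigma-\tau]$. Then integrate \eqref{Z} for $k=i^-$ over $[\sigma-\tau,\sigma]$. Since the $Z_k$ are nonincreasing, we obtain
\[
Z_{i^-}(\sigma-\tau)\leq Cr^{-2\kappa-4}\Theta,\qquad Z_{i^+}(\sigma)\leq Cr^{-2\kappa-4}Z_{i^-}(\sigma-\tau).
\]
Thus $\Sigma:=Z_{i^-}+Z_{i^+}$ satisfies $\Sigma(\sigma)\leq Cr^{-C}\Theta$.

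\emph{Step 5: slow decay before absorption.} On $[0,\sigma]$, the gaps of the $i$-th pair are at most $2Mr^2$ along the whole segment. By (A1) and (A2), $b_{i^\pm}\leq Cr^{2\kappa-1}$ and $a_{i^-}\leq Cr^{2\kappa-1}$. If $i<N$, then $a_{i^+}=0$ on $[0,\sigma]$, by \eqref{order} applied to the next pair. So \eqref{Z} yields
\[
-\dot\Sigma\leq Cr^{-2}\Sigma+Cr^{-2\kappa-1}a_{j^+}(Z_{j^+}+Z_{i^-})\qquad\text{on }[0,\sigma].
\]
By Gronwall's inequality, \eqref{flux} and Step 4,
\[
\Sigma(0)\leq Cr^{-C}\exp\big(C2^{14i}-c2^{15j}\big)\leq\exp(-2^{14i})
\]
for $j$ large.
\end{proof}

We now choose initial data. Suppose that (A1) and (A2) hold at $t=0$, with a constant $A_0$ independent of $j_0$ and $N$. Put $\rho_0=2^{-j_0}$ and $\rho_{j^\pm}=r_j$, so that $\xi_k$ is at distance at least $\rho_k$ from its neighbors. For a vector $\theta$ with $\|\theta\|_\infty\leq1$, define the initial heights by prescribing the gaps
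\begin{equation}\label{init}
g_k(0)=\alpha\rho_k^2(2+\theta_k).
\end{equation}
We fix $\alpha=\alpha(A_0,\kappa)\leq1/3$ small. For $N$ large, (A2) shows that the intervals $\{D_k>0\}$ are pairwise disjoint, and that
\begin{equation}\label{initvol}
c(A_0,\kappa)\,\rho_k^{2\kappa+1}\leq V_k(0)\leq\rho_k^{2\kappa+1}.
\end{equation}
Given $m_0$, we take $j_0$ so large that $\rho_0^{2\kappa+1}\leq m_0$ and $\sum_{k\neq0}m_k\leq m_0$. Then $e^{-B}m_k\leq V_k(0)\leq m_k$, with $B$ independent of $N$ and $\theta$.

Finally, suppose that at some time all $V_k>0$ and $V_0\geq m_0/2$. By (A1), $g_0\geq c_0:=(m_0/(2A_0|J|))^{1/\kappa}$. The affine function $D_k-D_0$ has slope at most $2^{1-j_0}$ and is nonnegative on $I_k$. Hence $g_k\geq g_0-2^{1-j_0}|J|$. Increasing $j_0$, we obtain
\begin{equation}\label{absorb}
V_0\geq m_0/2\quad\Longrightarrow\quad g_k\geq c_0/2\ \text{ for all }k .
\end{equation}

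\subsection{Main result}
\begin{proof}[Proof of Theorem \ref{main}]
We work in setting (B). Take $\kappa=n-1$, $\xi_*=-1$, and the sites $\bx_k=(\xi_k,-1)$ with the masses \eqref{sites}. Let $\nu=\sum m_k\delta_{\bx_k}$, summed over $k=0$ and all pairs $j\geq j_0$, and let $\mu=\hat\nu$. Let $\nu^N$ be the part of $\nu$ with $j\leq N$. The constants $m_0$ and $j_0$ are fixed below.

\emph{The subsolution.} The function
\[
\psi=\sum_km_k(\log|z_1|-\xi_k)_++(\log|z'|+1)_+
\]
is psh and Lipschitz. Its subdifferential at $\bx_k$ is the product of an interval of length $m_k$ with $[0,1]$, so $(dd^c\psi)^n\geq\mu$. For $C=1+\sup_{\mathbb B}\psi$ and $C'$ large, $\max(\psi-C,C'(|z|^2-1))$ is a Lipschitz subsolution for $\mu$.

\emph{Reduction to a chain.} Put $K(p,q)=H(p,q)+q$. The cell $C_k$ consists of the $(p,q)\in S$ such that $\xi_kp-y_k$ is maximal among the indices and is at least $K(p,q)$. Let $J=[2e^{-4},2e^{-1}]$ be the image of $[-2,-1/2]$ under $x\mapsto2e^{2x}$, and let $\gamma=K(\cdot,0)$ on $J$. This is the Legendre transform of $e^{2x}$. Hence $g_k=e^{2\xi_k}-y_k$, and (A2) holds with $p_k=2e^{2\xi_k}$ and an absolute constant.

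We have $1/2\leq1+\beta$ on $[-2,-1/2]$, and $1+\beta\leq1$ everywhere. So for $p\in J$ the convex function $q\mapsto K(p,q)$ has slope in $[1/2,1]$. Define $Q(p,d)$ for $d\geq0$ by $K(p,Q)=\gamma(p)+d$. Set $W=Q^{n-1}$ for $d\geq0$, and $W=0$ for $d<0$. Then $1\leq\partial_dQ\leq2$, and (A1) holds.

Choose $g_*\in(0,1/2]$ such that $g_k\leq g_*$ forces $D_k<0$ at both endpoints of $J$. In this case $C_k$ has no point with $p\notin J$. Indeed, let $p_e=2e^{2x_e}$ be the endpoint of $J$ nearest to $p$. Then $K(p,q)\geq px_e-e^{2x_e}$, and therefore $\xi_kp-y_k-K(p,q)\leq D_k(p_e)<0$. Consequently, while all gaps are at most $g_*$, the volumes of the cells are given by \eqref{chainvol}. In that range $\sum_lV_l\geq c_1g_k^{n-1/2}$ for each $k$, with $c_1=c_1(n)>0$.

Fix $m_0$ with $2m_0<c_1g_*^{n-1/2}$. Then fix $j_0$ as required after \eqref{initvol}, and so that the gaps \eqref{init} are less than $g_*$. For $N$ large, let $y^\theta$ be the solution of \eqref{ode} for $\nu^N$ with initial data \eqref{init}. By Lemma \ref{discrete}, $e^{-B}m_k\leq V_k\leq m_k$ for all time. Thus $\sum V_k\leq2m_0$, and no gap ever reaches $g_*$.

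If $V_0<m_0/2$ held throughout $[0,1]$, the gap $g_0$ would increase by at least $\log2>g_*$. So $V_0\geq m_0/2$ at some time in $[0,1]$. By \eqref{absorb}, any two of the solutions $y^\theta$ satisfy (A1)--(A4) with $T=1$, and with $A$ independent of $N$ and $\theta$.

\emph{Boundary values.} Let $u^{N,\theta}=U_{y^\theta}\circ\Log$. We claim that
\begin{equation}\label{barrier}
|z_1|^2+\max(\log|z|,-1)\leq u^{N,\theta}\leq|z_1|^2 .
\end{equation}
The upper bound follows from the definition of $H$. The left side corresponds to a convex function on $D$ with slopes in $S$. It equals $e^{2x}$ on $\partial D$, and it is at most $e^{2\xi_k}-1/2\leq y_k$ at $\bx_k$. Hence its supporting affine functions lie below $U_y$, which proves \eqref{barrier}. By Lemma \ref{limit}, we may pass to a sequence of $N$ along which $u^{N,0}$ converges to a solution $u^0$ of \eqref{flow}.

\emph{Choice of the perturbation.} Fix $0<\varepsilon\leq1$. The vector field \eqref{ode} is locally Lipschitz, so $\theta\mapsto y^\theta(1)$ is continuous on the closed cube $\{\|\theta\|_\infty\leq\varepsilon\}$ and open on its interior. Let $e$ be the last coordinate vector. Consider the set of $s\in\mathbb R$ such that $y^0(1)+se$ lies in the image of the open cube. This set is open and bounded, and contains $0$. At its supremum we find $\theta^N$ with
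\[
\|\theta^N\|_\infty=\varepsilon,\qquad y_k^{\theta^N}(1)=y_k^0(1)\ \text{ for all }k\neq N^+ .
\]
By Proposition \ref{key}, $|\theta^N_{j^\pm}|\leq\alpha^{-1}r_j^{-2}\exp(-2^{14j})$ for $j\geq j_1$. Therefore $|\theta_k^N|=\varepsilon$ for some $k$ in a finite set independent of $N$.

By the same proposition, the remaining difference at time $1$, at the index $N^+$, is at most its initial value, hence at most $r_N^2$. Lemma \ref{discrete}(ii) gives
\[
|u^{N,\theta^N}-u^{N,0}|\leq r_N^2\qquad\text{for }t\geq1 .
\]

Pass to a further subsequence along which $u^{N,\theta^N}$ converges to a solution $u^\varepsilon$. Property (a) follows from Lemma \ref{limit}, the boundary condition from \eqref{barrier}, and (c) from the last inequality. On the orbit over $\bx_k$ we have $u_0^0-u_0^\varepsilon=\alpha\rho_k^2\theta_k$, where $\theta_k=\lim_N\theta_k^N$ and $\max_k|\theta_k|=\varepsilon$. This proves (b).
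\end{proof}

\subsection{Compact manifolds}
There is now no boundary to provide the convex function $\gamma$. We produce it from a part of the measure which is fixed by $\iota$, and let it drive two mirror copies of the chain.

\begin{proof}[Proof of Theorem \ref{compact}]
It suffices to treat $\mathbb P^1\times\mathbb P^1$. In general, one pulls back the solution, adds a K\"ahler form $\omega_Y$ to $\omega$, and replaces $\mu$ by $\binom n2\mu\wedge\omega_Y^{n-2}$.

We work in setting (C), where $\iota$ acts by $s\mapsto-s$. Take $\kappa=1$, $\xi_*=0$ and $m_0=10^{-3}$. Let $\mu=\hat\nu$, where
\[
\nu=dx|_{[-1,1]\times\{0\}}+\sum_km_k\big(\delta_{(\xi_k,1)}+\delta_{(\xi_k,-1)}\big).
\]
To define $\nu^N$, keep the pairs $j\leq N$, divide $[-1,1]$ into intervals of length $\eta=r_N^2$, and concentrate the mass of each interval at its midpoint $\zeta_l$. Denote the heights at $(\zeta_l,0)$, $(\xi_k,1)$ and $(\xi_k,-1)$ by $\Phi_l$, $1+y_k$ and $1+\tilde y_k$ respectively.

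\emph{Reduction to two chains.} Put $J=[-1,1]$, $\gamma(p)=\max_l(\zeta_lp-\Phi_l)$ and $W=d_+$. Let $J_l\subset J$ be the interval on which the $l$-th term realizes $\gamma$. Let $D_k$ and $\tilde D_k$ be the functions associated with $y$ and $\tilde y$.

Suppose that all gaps are at most $1/4$. The cell of $(\xi_k,1)$ is then $\{p\in I_k,\ 1-D_k(p)\leq q\leq1\}$, and symmetrically for $(\xi_k,-1)$. So the volumes of these cells are given by \eqref{chainvol}, with the same $\gamma$ for both chains. The cell of $(\zeta_l,0)$ has volume
\begin{equation}\label{mirror}
\int_{J_l}\Big(2-\max_k(D_k)_+-\max_k(\tilde D_k)_+\Big)dp\ \in\ \big[\tfrac32|J_l|,\ 2|J_l|\big].
\end{equation}

Take $\Phi_l(0)=\zeta_l^2/2$. Then $|J_l|=\eta$ at $t=0$, and (A2) holds at that time with an absolute constant. Fix $j_0$ as required after \eqref{initvol}. Define $y(0)$ by \eqref{init} with parameter $\theta$, and $\tilde y(0)$ with parameter $-\theta$. Lemma \ref{discrete} applies with $B^+=\log2$, and with $B^-$ independent of $N$ and $\theta$.

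The total volume of each chain is thus at most $4m_0$. While the gaps are at most $1/4$, this volume is at least $g_k^2/4$, because $D_k$ is $2$-Lipschitz. Since $16m_0<1/16$, no gap ever reaches $1/4$. By \eqref{mirror}, at all times
\[
\tfrac12e^{-B^-}\eta\leq|J_l|\leq\tfrac43\eta .
\]

We have $\gamma'=\zeta_l$ on $J_l$, $\sum|J_l|=2$, and $\xi_k\in[-1/8,0]$. So the upper bound on $|J_l|$ gives $|p_k|\leq2/3$. The two bounds together show that $\gamma'(p)-\xi_k$ is comparable to $p-p_k$, up to an error $O(\eta)$. Integrating, we get the quadratic bounds in (A2) with an error $O(\eta^2)$, which is less than $r_N^3$ for $N$ large. The condition on $p_{k+1}-p_k$ holds because $\xi_{k+1}-\xi_k\geq r_N\gg\eta$. Also, $g_k+y_k$ is a fixed convex combination of two of the $\Phi_l$, so the gaps are uniformly Lipschitz in $t$. This verifies (A1)--(A3).

For (A4), consider $E=-\int_SU^*d\lambda$, where $U^*$ is the maximum of the affine functions $L$ over all sites. Summing over all sites, we have $\dot E=\sum V\log(V/m)\geq0$ by Jensen's inequality, because $\sum V=4\geq\sum m$. Every cell is nonempty and all sites lie in $[-1,1]^2$, so every height differs from $E/4$ by at most $6$. Hence $y_0(t)\geq y_0(0)-12$. Since $20\log2>12$, we have $V_0\geq m_0/2$ at some time in $[0,20]$. By \eqref{absorb}, (A4) holds with $T=20$. All constants are independent of $N$ and $\theta$.

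\emph{Choice of the perturbation.} Replacing $\theta$ by $-\theta$ reflects the whole solution, and so exchanges $y$ and $\tilde y$. Thus
\[
\theta\longmapsto\big(y_k(T)-\tilde y_k(T)\big)_{k\neq N^+}
\]
is an odd continuous map from the sphere $\{\|\theta\|_\infty=1\}$ to a Euclidean space of the same dimension. By the Borsuk-Ulam theorem it vanishes at some $\theta^N$. By Proposition \ref{key}, $|\theta^N_k|=1$ for some $k$ in a finite set independent of $N$, and $|y_{N^+}(T)-\tilde y_{N^+}(T)|\leq r_N^2$. Applying Lemma \ref{discrete}(ii) to the solution $U^N$ and its reflection gives
\[
|U^N(t,x,s)-U^N(t,x,-s)|\leq r_N^2\qquad\text{for }t\geq T.
\]

Let $U$ be a limit given by Lemma \ref{limit}. It is even in $s$ for $t\geq T$, while $|U_0(\xi_k,1)-U_0(\xi_k,-1)|=2\alpha\rho_k^2$ for some $k$. All sites lie in $[-1,1]^2$, so $U(t,x,s)=U(t,\pm1,s)+|x|-1$ for $\pm x\geq1$, and similarly in $s$. Hence $\varphi=(U-U_\omega)\circ\Log$ extends to a function which is Lipschitz on $\mathbb P^1\times\mathbb P^1$ at each time. It solves \eqref{cflow} and satisfies (a) and (c). Finally $\MA(U_0)\geq e^{-B^-}\nu$, which gives (b).
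\end{proof}

\section{Two Backward Uniqueness Theorems}
For a solution, $\partial_tu$ exists $dt\otimes\mu$-a.e. Testing against a countable dense family of functions shows that the equation holds on almost every time slice. We use this in both proofs.

\subsection{Dimension one}
We use the Dirichlet quotient method of \cite{AN67,BaT73}. It requires a second time derivative, which we obtain from a logarithmic estimate in the spirit of \cite{BG80}.

\begin{proof}[Proof of Theorem \ref{dim1}]
We may assume that $\mu\neq0$. Norms and scalar products refer to $\mu$.

\emph{Step 1: a Sobolev inequality.} Let $G\geq0$ be the Green kernel of $\Omega$, normalized by $dd^cG=-\delta$, and write $Gf=\int G(\cdot,\zeta)f(\zeta)\,d\mu(\zeta)$. The H\"older subsolution gives $\mu(D(z,r))\leq Cr^\alpha$ for some $\alpha>0$. Hence $\sup_z\|G(z,\cdot)\|_p\leq Cp$ for $p\geq1$.

The operator $G$ on $L^2(\mu)$ is compact and symmetric. It is positive definite, since nonzero measures have positive energy. Young's inequality for kernels gives $\|Gf\|_p\leq Cp\|f\|_{p'}$ for $p\geq2$. Put $L=G^{-1}$ and $\|f\|_*=\|L^{1/2}f\|_2$. Since $\|G^{1/2}\|_{2\to p}^2=\|G\|_{p'\to p}$,
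\begin{equation}\label{sob}
\|f\|_p\leq C\sqrt p\,\|f\|_*,\qquad p\geq2 .
\end{equation}

\emph{Step 2: regularity in time.} Let $u$ be a solution and $w=\partial_tu$. Fix a compact time interval $[t_0,t_2]$, where the slice equation holds at $t_0$. There $w$ is bounded. Choose a smooth function $\chi$ which equals $\exp$ on an interval containing the range of $w$, and such that $\chi'>0$ and $\chi'$, $1/\chi'$, $\chi''$ are bounded. If $\tilde h$ is the harmonic extension of $h$, the Riesz formula gives
\begin{equation}\label{riesz}
u_t=\tilde h-G\chi(w_t)\qquad\text{for a.e. }t .
\end{equation}
We claim that $w\in W^{1,2}_{loc}((t_0,t_2);L^2(\mu))$, and that $\|\partial_tw\|_*$ is locally square integrable.

Let $P_N$ be the projection onto the first $N$ eigenfunctions of $G$, which are bounded functions. In its range, solve
\[
\partial_tP_N\chi(w_N)=-Lw_N,\qquad w_N(t_0)=P_Nw(t_0).
\]
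Put $q=\partial_tw_N$, $Y=\int\chi'(w_N)q^2d\mu$ and $\hat\chi(s)=\int_0^s\tau\chi'(\tau)\,d\tau$. Testing the equation with $w_N$ and with $q$, and its time derivative with $q$, gives
\begin{gather*}
\frac d{dt}\int\hat\chi(w_N)\,d\mu=-\|w_N\|_*^2,\qquad\frac d{dt}\|w_N\|_*^2=-2Y,\\
\dot Y=-2\|q\|_*^2-\int\chi''(w_N)q^3d\mu .
\end{gather*}
By the first two identities, $w_N$ exists on $[t_0,t_2]$ and is bounded in $L^2(\mu)$, and $\int_{t_0+\delta}^{t_2}Y\,dt\leq C_\delta$.

Let $R=\|q\|_*^2/\|q\|_2^2$. H\"older's inequality gives $\|q\|_3^3\leq\|q\|_2^{3-\vartheta}\|q\|_p^\vartheta$ with $\vartheta=p/(p-2)$. Using \eqref{sob} with $p=4+\log(e+R)$, we get $\|q\|_3^3\leq CY^{3/2}\sqrt{R\log(e+R)}$. Therefore
\[
\dot Y+\|q\|_*^2\leq Y\Big(-cR+C\sqrt{YR\log(e+R)}\Big)\leq CY^2\log(e+Y).
\]
Thus $\frac d{dt}\log\log(e+Y)\leq CY$. Starting from a time in $[t_0+\delta,t_0+2\delta]$ at which $Y\leq C_\delta/\delta$, we find that $Y$ and $\int\|q\|_*^2dt$ are bounded on $[t_0+2\delta,t_2]$, uniformly in $N$.

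To identify the limit, put $\Psi=GP_N\chi(w_N)-(\tilde h-u)$. Then $\partial_t\Psi=w-w_N$, and $L\Psi=P_N\chi(w_N)-\chi(w)$ by \eqref{riesz}. Hence
\[
\frac12\frac d{dt}\|\Psi\|_*^2=-\langle\chi(w_N)-\chi(w),w_N-w\rangle-\langle\chi(w_N),(1-P_N)w\rangle .
\]
The last term tends to $0$ in $L^1(dt)$, and $\|\Psi(t_0)\|_*\to0$. Since $\chi'\geq c$, we conclude that $w_N\to w$ in $L^2(dt\otimes\mu)$. The claim follows by weak lower semicontinuity.

\emph{Step 3: the Dirichlet quotient.} Let $u,v$ be the two solutions and $f=u-v$. We work on a compact time interval ending at $t_1$. By \eqref{riesz},
\[
Lf=-a\,\partial_tf,\qquad a=\int_0^1\exp\big(s\,\partial_tu+(1-s)\,\partial_tv\big)\,ds .
\]
Here $a$ lies between two positive constants. By Step 2 and \eqref{sob}, $\|\partial_ta\|_p\leq\sqrt p\,b(t)$ for all $p\geq2$, with $b\in L^2(dt)$. Put $\mathcal H=\int af^2d\mu$ and $\mathcal E=\|f\|_*^2$. These functions are absolutely continuous, and
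\[
\dot{\mathcal H}=-2\mathcal E+\int\partial_ta\,f^2d\mu,\qquad\dot{\mathcal E}=-2\int a(\partial_tf)^2d\mu,\qquad\mathcal E^2\leq\mathcal H\int a(\partial_tf)^2d\mu .
\]
Where $\mathcal H>0$, let $\mathcal R=\mathcal E/\mathcal H$. H\"older's inequality and \eqref{sob} give
\[
\int|\partial_ta|f^2d\mu\leq\sqrt p\,b\,\|f\|_2^{2-4/p}\|f\|_4^{4/p}\leq C\sqrt p\,b\,\mathcal H\,\mathcal R^{2/p}.
\]
Choosing $p=2+\log(e+\mathcal R)$, we obtain
\[
\dot{\mathcal R}\leq Cb\,\mathcal R\sqrt{\log(e+\mathcal R)},\qquad\frac d{dt}\log\mathcal H\geq-2\mathcal R-Cb\sqrt{\log(e+\mathcal R)} .
\]
If $\mathcal H$ is positive at some time, the first inequality bounds $\mathcal R$ for as long as $\mathcal H$ stays positive. The second then shows that $\mathcal H$ cannot reach $0$. Since $\mathcal H(t_1)=0$, we have $f_t=0$ $\mu$-a.e. for all $t\leq t_1$. Thus $\partial_tu=\partial_tv$ a.e. with respect to $dt\otimes\mu$ for $t<t_1$. By \eqref{riesz} and continuity in $t$, $u=v$ on $(0,t_1]\times\Omega$.
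\end{proof}

\subsection{Ordered solutions}
We use Dinew's inequality \cite[Theorem 1.3]{Di09}. If $\mu$ does not charge pluripolar sets, and $u_1,\dots,u_n$ are bounded psh functions with $(dd^cu_i)^n\geq f_i\mu$, where $0\leq f_i\in L^1(\mu)$, then
\[
dd^cu_1\wedge\dots\wedge dd^cu_n\geq(f_1\cdots f_n)^{1/n}\mu .
\]

\begin{proof}[Proof of Theorem \ref{ordered}]
Put $f=\psi-\varphi\geq0$, $w=\partial_t\psi$ and $\omega_t=\omega+dd^c\psi_t$. For a.e. $t$ we have $\omega_t^n=e^{w_t}\mu$. In particular $\mu$ does not charge pluripolar sets. Let $\phi$ be a bounded $\omega$-psh function with $(\omega+dd^c\phi)^n=e^\xi\mu$ and $\xi$ bounded. Dinew's inequality gives
\[
(\omega+dd^c\phi)\wedge\omega_t^{n-1}\geq e^{(\xi-w_t)/n}\omega_t^n\geq\Big(1+\frac{\xi-w_t}n\Big)\omega_t^n ,
\]
and hence
\begin{equation}\label{mixed}
n\,dd^c(\psi_t-\phi)\wedge\omega_t^{n-1}\leq(w_t-\xi)\,\omega_t^n .
\end{equation}

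Fix a sequence $\delta\to0^+$, and put $w^\delta=(\psi_t-\psi_{t-\delta})/\delta$. Apply \eqref{mixed} with $\phi=\varphi_t$ and with $\phi=\psi_{t-\delta}$. Semi-concavity gives $w_t-w_{t-\delta}\leq C\delta$. So for a.e. $t\in I$ and $\delta$ small,
\[
n\,dd^cf_t\wedge\omega_t^{n-1}\leq\partial_tf\;\omega_t^n,\qquad n\,dd^cw^\delta\wedge\omega_t^{n-1}\leq C\omega_t^n .
\]
The function $\varrho=e^{-w^\delta}$ is a difference of bounded quasi-psh functions. The Bedford-Taylor chain rule and integration by parts therefore apply to it (see \cite{BT82,GZ17}). By convexity of the exponential, $n\,dd^c\varrho\wedge\omega_t^{n-1}\geq-C\varrho\,\omega_t^n$. Hence
\[
\int_X\partial_tf\,\varrho\,\omega_t^n\geq n\int_X\varrho\,dd^cf_t\wedge\omega_t^{n-1}=n\int_Xf_t\,dd^c\varrho\wedge\omega_t^{n-1}\geq-C\int_Xf_t\,\varrho\,\omega_t^n .
\]
Now $\varrho\,\omega_t^n=e^{w_t-w^\delta}\mu$, and this density tends boundedly to $1$ $\mu$-a.e. Letting $\delta\to0$ gives
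\[
\frac d{dt}\int_Xf_t\,d\mu\geq-C\int_Xf_t\,d\mu\qquad\text{for a.e. }t\in I,
\]
which is the first assertion.

If $f_{t_1}=0$, it follows that $f_t=0$ $\mu$-a.e. for all $t\leq t_1$. For a.e. such $t$, this means that $\psi_t\leq\varphi_t$ a.e. with respect to $(\omega+dd^c\varphi_t)^n$. The domination principle \cite[Proposition 10.11]{GZ17} gives $\psi_t\leq\varphi_t$ everywhere. Continuity in $t$ completes the proof.
\end{proof}

\end{document}
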